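\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\capc}{cap}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\bdy}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Boundary behavior in arbitrary open sets]{Boundary behavior in arbitrary open sets for elliptic operators with an unbounded anti-symmetric part}
\author{Claude}
\date{Autonomous unpublished manuscript}

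\begin{abstract}
We study solutions of $-\divg a\nabla u+c\cdot\nabla u=0$ in an arbitrary bounded open set $\Omega\subset\Rn$, $n\ge3$, where $a$ is bounded and elliptic and $c$ is a divergence-free distribution. We assume only that the operator is bounded from $W_0^{1,2}(\Omega)$ to its dual. We construct the elliptic measure, prove Wiener's criterion, and show that uniform H\"older decay at the boundary is equivalent to the capacity density condition. For operators with an anti-symmetric part in $BMO(\Omega)$, this gives boundary H\"older continuity and solvability of the continuous Dirichlet problem under the capacity density condition alone. Two examples show that, when the form is unbounded, either half of Wiener's criterion can fail for an anti-symmetric part of arbitrarily small $BMO(\Omega)$ norm.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the behavior near a rough boundary of solutions of $\divg(a+b)\nabla u=0$, where $a$ is bounded and elliptic, and $b$ is anti-symmetric and possibly unbounded. The matrix $b$ acts as the divergence-free drift $c_j=-\sum_i\partial_ib_{ij}$. We therefore work with the larger class of operators
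$$
L=-\divg a\nabla+c\cdot\nabla,\qquad \divg c=0\ \text{ in }\Omega .
$$
Our only assumption on the size of the distribution $c$ is
\begin{equation}\label{FB}
|\langle c,v\nabla u\rangle|\le\Gamma\norm{\nabla u}_{L^2(\Omega)}\norm{\nabla v}_{L^2(\Omega)}\qquad\forall\,u,v\in C_0^\infty(\Omega).
\end{equation}
This is necessary and sufficient for $L$ to be a bounded map from $W_0^{1,2}(\Omega)$ to its dual. The constant $\Gamma$ may be large.

For bounded coefficients the picture is classical. In every open set, the regular boundary points are those of the Laplacian, by \cite{LSW} in the symmetric case and \cite{GW} in general. The Wiener integral controls the modulus of continuity \cite{Maz}. For harmonic functions, uniform H\"older decay at the boundary is equivalent to the capacity density condition \cite{Anc,Aik}.

For $b\in BMO$, the interior theory is due to Seregin, Silvestre, \v{S}ver\'ak and Zlato\v{s} \cite{SSSZ}. Li and Pipher \cite{LP} developed the boundary theory in NTA domains, including H\"older continuity, the continuous Dirichlet problem and elliptic measure. They use Jones's theorem to extend $b$ to $BMO(\Rn)$, and exterior corkscrews to obtain decay. They also state Wiener's criterion, following \cite{GW}; that argument needs coefficients defined across the boundary. Later work on $L^p$ boundary value problems \cite{HLMP,DNU,PPU} takes place in the half-space or in chord-arc domains, and \cite{DNU} points to the exterior corkscrew condition as a restriction to be removed. A parallel line of work treats drifts that satisfy
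\begin{equation}\label{HardyDrift}
\int_\Omega|c|^2v^2\le\mu\int_\Omega|\nabla v|^2\qquad\forall\,v\in C_0^\infty(\Omega).
\end{equation}
Hara \cite{Har} proved weak-type and interior potential estimates for large divergence-free drifts of this kind. Mayboroda and Pacati \cite{MP} recently developed their boundary theory in one-sided chord-arc domains. Both the class of \cite{LP} and the divergence-free class of \cite{MP} satisfy \eqref{FB}.

We make no assumption on the geometry of the bounded open set $\Omega$, and prove the following.
\begin{enumerate}
\item Under \eqref{FB}, a boundary point is regular for $L$ if and only if it satisfies Wiener's condition (Theorem \ref{Wiener}), and Maz'ya's modulus of continuity holds (Theorem \ref{modulus}). Uniform H\"older decay holds if and only if $\Omega$ satisfies the capacity density condition (Theorem \ref{Holder}).
\item If $\Omega$ satisfies the capacity density condition, then every $b\in BMO(\Omega)$ satisfies \eqref{FB}, even when $b$ has no extension to $BMO(\Rn)$. So the boundary H\"older estimate of \cite{LP} holds in the optimal class of open sets (Corollary \ref{BMOcor}).
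\item One might hope that Wiener's criterion holds for every $b\in BMO(\Omega)$ in every open set. This is false in both directions (Theorem \ref{examples}), so \eqref{FB} cannot be dropped from (1).
\end{enumerate}

The main difficulty is that $c$ is given only in $\Omega$ and may have nonzero flux through the boundary. The operator then has no natural extension to a neighborhood of a boundary point, and the flux is of the same order as the capacity that we want to estimate. Two steps deal with this. First, \eqref{FB} improves itself to a localized bound in which only one function has to vanish on $\bdy\Omega$ (Lemma \ref{formLem}). This combines the gauge transformation used by Maz'ya and Verbitsky \cite{MV} in $\Rn$ with Maz'ya's dyadic truncations. Second, we absorb the flux by spreading it over a long interval of values of the logarithm of a supersolution (Lemma \ref{keyLem}). The passage from a weak Harnack inequality to capacity is modeled on \cite{GZ}. We do not treat the $L^p(d\omega)$ Dirichlet problem of \cite{LP}, nor the unbounded domains and drifts of nonzero divergence allowed in \cite{MP}.

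Section \ref{preSec} contains the definitions and the estimates for the bilinear form. In Section \ref{intSec} we prove Caccioppoli's inequality and deduce interior regularity. Section \ref{bdySec} contains the boundary estimates and the construction of elliptic measure. Section \ref{GreenSec} treats the Green's function and regular points. In Section \ref{sqSec} we extend the square function identity of \cite{LP} to all bounded domains. The examples are in Section \ref{exSec}.

\section{Preliminaries}\label{preSec}
Throughout, $\Omega\subset\Rn$, $n\ge3$, is a nonempty bounded open set, and $\delta(X)=\dist(X,\bdy\Omega)$. We write $\norm{\cdot}_E$ for the norm of $L^2(E)$, and $\norm{\cdot}$ when $E=\Omega$. Suprema and infima of Sobolev functions are essential ones. Functions in $W_0^{1,2}(\Omega)$ are extended by zero. We often use that $w\in W^{1,2}(\Omega)$ belongs to $W_0^{1,2}(\Omega)$ if $|w|$ is dominated by a member of $W_0^{1,2}(\Omega)$.

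For compact $K$, let $\capc(K)$ be the infimum of $\int_{\Rn}|\nabla\vp|^2$ over $\vp\in C_0^\infty(\Rn)$ with $\vp\ge1$ on $K$. Set
$$
\gamma(P,r)=r^{2-n}\capc\big(\overline{B_r(P)}\setminus\Omega\big).
$$
Then $\gamma\le C(n)$, and $\gamma(P,t)\le4^{n-2}\gamma(P,r)$ for $r/4\le t\le r$.

\begin{defn}[Capacity density]
The set $\Omega$ satisfies the capacity density condition (CDC) if there is $\gamma_0>0$ such that $\gamma(P,r)\ge\gamma_0$ for all $P\in\bdy\Omega$ and $0<r<\diam\Omega$.
\end{defn}

By \cite{Anc,Lew}, the CDC implies Hardy's inequality
\begin{equation}\label{Hardy}
\norm{v/\delta}\le C_H\norm{\nabla v}\qquad\forall\,v\in C_0^\infty(\Omega),
\end{equation}
with $C_H=C_H(n,\gamma_0)$.

\begin{defn}[Admissible operator]
The operator $L=-\divg a\nabla+c\cdot\nabla$ is admissible in $\Omega$ if $a$ is a real measurable matrix with
\begin{equation}\label{ellip}
a\xi\cdot\xi\ge\lambda|\xi|^2,\qquad|a\xi|\le\Lambda|\xi|\qquad\forall\,\xi\in\Rn,
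\end{equation}
where $\lambda>0$, and $c$ is a real vector-valued distribution in $\Omega$ satisfying $\divg c=0$ and \eqref{FB}.
\end{defn}

Except in Proposition \ref{classProp} and Section \ref{exSec}, $L$ is assumed to be admissible. Constants depend only on $n,\lambda,\Lambda,\Gamma$ unless we say otherwise. The adjoint $L^*=-\divg a^T\nabla-c\cdot\nabla$ is admissible with the same constants, and so is the restriction of $L$ to any open subset of $\Omega$.

Put $\cD[\vp,w]=\langle c,w\nabla\vp\rangle$. By \eqref{FB}, $\cD$ extends to $W_0^{1,2}(\Omega)\times W_0^{1,2}(\Omega)$. It is anti-symmetric there because $\divg c=0$. If $\vp\in W^{1,2}_\loc(\Omega)$ and $w\in W^{1,2}(\Omega)$ has compact support, we set $\cD[\vp,w]=\cD[\zeta\vp,w]$, where $\zeta\in C_0^\infty(\Omega)$ equals $1$ near $\supp w$. Mollification shows that this does not depend on $\zeta$.

\begin{lem}\label{formLem}
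Let $\vp\in W^{1,2}_\loc(\Omega)$, and let $w\in W^{1,2}(\Omega)$ have compact support. Then
\begin{align}
|\cD[\vp,w^2]|&\le2\Gamma\norm{w\nabla\vp}\,\norm{\nabla w}\qquad\text{if $w$ is bounded},\label{square}\\
|\cD[\vp,w]|&\le C_0\Gamma\norm{\nabla\vp}_{\{w\ne0\}}\norm{\nabla w},\label{local}
\end{align}
where $C_0$ is an absolute constant. If $\nabla\vp\in L^2(\Omega)$, then $\cD[\vp,\cdot]$ extends continuously to $W_0^{1,2}(\Omega)$, and both estimates hold for $w\in W_0^{1,2}(\Omega)$.
\end{lem}

\begin{proof}
Let $\vp$ and $w$ be smooth. For $N>0$, set $f=w\cos N\vp$ and $g=w\sin N\vp$. Then
$$
f\nabla g-g\nabla f=Nw^2\nabla\vp,\qquad|\nabla f|^2+|\nabla g|^2=|\nabla w|^2+N^2w^2|\nabla\vp|^2 .
$$
Hence
$$
N|\cD[\vp,w^2]|\le2\Gamma\norm{\nabla f}\,\norm{\nabla g}\le\Gamma\big(\norm{\nabla w}^2+N^2\norm{w\nabla\vp}^2\big).
$$
Optimizing in $N$ gives \eqref{square}. The non-smooth case follows by mollification.

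For \eqref{local} we may treat $w^+$ and $w^-$ separately, so assume $w\ge0$. Fix $\theta\in C_0^\infty((1/2,2))$ with $\sum_{k\in\mathbb Z}\theta(2^{-k}t)^2=1$ for $t>0$. Let $w_k=\sqrt w\,\theta(2^{-k}w)$ and $S_k=\{2^{k-1}<w<2^{k+1}\}$. The partial sums of $\sum w_k^2$ are uniformly Lipschitz functions of $w$, so they converge to $w$ weakly in $W_0^{1,2}(\Omega)$. Also
$$
\norm{w_k\nabla\vp}\le C2^{k/2}\norm{\nabla\vp}_{S_k},\qquad\norm{\nabla w_k}\le C2^{-k/2}\norm{\nabla w}_{S_k}.
$$
Apply \eqref{square} to each $w_k$ and sum. Since each point lies in at most two of the sets $S_k$, the Cauchy--Schwarz inequality gives \eqref{local}.

The extension to $W_0^{1,2}(\Omega)$ now follows by density. If $0\le w\in W_0^{1,2}(\Omega)$, take $\psi_j\in C_0^\infty(\Omega)$ converging to $w$. The functions $\min\{w,\psi_j^+\}$ have compact support, lie between $0$ and $w$, and converge to $w$ in $W^{1,2}$. So both estimates pass to the limit.
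\end{proof}

The bilinear form of $L$ is $\cB[\vp,w]=\int_\Omega a\nabla\vp\cdot\nabla w+\cD[\vp,w]$. For $\vp\in W^{1,2}(\Omega)$ and $w\in W_0^{1,2}(\Omega)$, we have
\begin{equation}\label{coercive}
|\cB[\vp,w]|\le C\norm{\nabla\vp}_{\{w\ne0\}}\norm{\nabla w},\qquad\cB[w,w]\ge\lambda\norm{\nabla w}^2 .
\end{equation}
The same holds for $\vp\in W^{1,2}_\loc(\Omega)$ if $w$ has compact support. In particular, \emph{$\cB[\vp,w]$ and $\cD[\vp,w]$ depend on $\vp$ only through the values of $\nabla\vp$ on $\{w\ne0\}$.} We call this property locality.

\begin{lem}\label{rules}
\textup{(a)} If $F$ is smooth, and $\vp\in W^{1,2}(\Omega)$ and $w\in W_0^{1,2}(\Omega)$ are bounded, then $\cD[F(\vp),w]=\cD[\vp,F'(\vp)w]$.

\textup{(b)} Let $\eta,\zeta\in C_0^\infty(\Rn)$ with $\zeta=1$ near $\supp\eta$. Let $z\in W^{1,2}(\Omega)$ with $\zeta z\in W_0^{1,2}(\Omega)$. If $F(0)=F'(0)=0$ and $F'$ is bounded and Lipschitz, then
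$$
\cD[z,\eta^2F'(z)]=-2\cD[\eta,\eta F(z)].
$$
\end{lem}

\begin{proof}
For smooth $\vp$ and $w\in C_0^\infty(\Omega)$, part (a) is the chain rule. In (b), locality lets us replace $z$ by $\zeta z$. For $z\in C_0^\infty(\Omega)$ and smooth $F$, the identity says that $\langle c,\nabla(\eta^2F(z))\rangle=0$.

The general cases follow by approximation. In (a), first mollify $\vp$, and then approximate $w$ by uniformly bounded test functions. In (b), first mollify $F$, subtracting the affine part at $0$, and then approximate $z$ by test functions. At each step the first arguments of $\cD$ converge strongly on the relevant supports, and the second arguments converge weakly in $W_0^{1,2}(\Omega)$. By \eqref{local} we may pass to the limit.
\end{proof}

Clearly \eqref{HardyDrift} implies \eqref{FB}. Next let $b$ be an anti-symmetric matrix in $BMO(\Omega)$, which means that
$$
\norm{b}_{BMO(\Omega)}=\sup_{\text{cubes }Q\subset\Omega}\fint_Q|b-(b)_Q|<\infty .
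$$
With $c_j=-\sum_i\partial_ib_{ij}$ we have $\divg c=0$ and $\langle c,v\nabla u\rangle=\int b\nabla u\cdot\nabla v$.

\begin{prop}\label{classProp}
Let $a$ satisfy \eqref{ellip}, and let $b\in BMO(\Omega)$ be anti-symmetric. If $\Omega$ is a uniform domain or satisfies \eqref{Hardy}, then $-\divg(a+b)\nabla$ is admissible with $\Gamma\le C\norm b_{BMO(\Omega)}$. Here $C$ depends on $n$ and on the uniformity constant or $C_H$, respectively.
\end{prop}

\begin{proof}
The first case is the argument of \cite{LP}. The matrix $b$ extends to $BMO(\Rn)$ with comparable norm \cite{Jon}. The $\mathcal H^1(\Rn)$ norm of $\partial_iu\,\partial_jv-\partial_ju\,\partial_iv$ is at most $C\norm{\nabla u}\norm{\nabla v}$ by \cite{CLMS}. Duality gives \eqref{FB}.

In the second case, cover $\Omega$ by open Whitney cubes $Q_j\subset\Omega$ of bounded overlap. Take a partition of unity $\psi_j\in C_0^\infty(Q_j)$ with $|\nabla\psi_j|\le C/\delta$. By the first case, \eqref{FB} holds in each $Q_j$ with constant $C(n)\norm b_{BMO(\Omega)}$. So \eqref{local}, applied in $Q_j$, gives
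$$
|\cD[u,\psi_jv]|\le C\norm b_{BMO(\Omega)}\norm{\nabla u}_{Q_j}\big(\norm{\nabla v}_{Q_j}+\norm{v/\delta}_{Q_j}\big).
$$
Sum over $j$ and use \eqref{Hardy}.
\end{proof}

\begin{defn}
Let $U\subset\Rn$ be open. A function $u\in W^{1,2}_\loc(\Omega\cap U)$ is a subsolution in $\Omega\cap U$ if $\cB[u,\psi]\le0$ for all nonnegative $\psi\in C_0^\infty(\Omega\cap U)$. It is a solution if $u$ and $-u$ are subsolutions. For $u\in W^{1,2}(\Omega\cap U)$, we say that $u\le0$ on $\bdy\Omega\cap U$ if $\zeta u^+\in W_0^{1,2}(\Omega\cap U)$ for all $\zeta\in C_0^\infty(U)$. In that case we extend $u^+$ by zero to a function in $W^{1,2}_\loc(U)$.
\end{defn}

For $b\in BMO(\Omega)$ these are the weak solutions of \cite{LP}. If $u\in W^{1,2}(\Omega\cap U)$, then \eqref{coercive} allows all nonnegative test functions in $W_0^{1,2}(\Omega\cap U)$.

By \eqref{coercive} and the Lax--Milgram theorem, for each $f\in W^{1,2}(\Omega)$ there is a unique solution $Hf$ in $\Omega$ with $Hf-f\in W_0^{1,2}(\Omega)$. It satisfies
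\begin{equation}\label{LM}
\norm{\nabla Hf}\le C\norm{\nabla f}.
\end{equation}

\section{Caccioppoli's inequality and interior estimates}\label{intSec}

\begin{lem}[Caccioppoli inequality]\label{Cacc}
Let $u\in W^{1,2}(\Omega\cap U)$ be a subsolution with $u\le0$ on $\bdy\Omega\cap U$. Then
$$
\int\eta^2|\nabla u^+|^2\le C\int(u^+)^2|\nabla\eta|^2\qquad\forall\,\eta\in C_0^\infty(U).
$$
\end{lem}

\begin{proof}
We work in $\Omega\cap U$. Let $w=u^+$, and for $m>0$ let $F(t)=\int_0^t\min\{s^+,m\}\,ds$. Test with $\eta^2F'(w)$. Locality and Lemma \ref{rules}(b) give
$$
\lambda\int_{\{w<m\}}\eta^2|\nabla w|^2\le2\Lambda\norm{\eta\nabla w}\,\norm{w\nabla\eta}+2|\cD[\eta,\eta F(w)]|.
$$
With $\theta$ and $S_k$ as in Lemma \ref{formLem}, write $F=\sum_kF_k$, where $F_k(t)=F(t)\theta(2^{-k}t)^2$. Then $|F_k|\le C4^k$ and $|F_k'|\le C2^k$, uniformly in $m$. For fixed $m$ the partial sums are uniformly Lipschitz, so \eqref{local} gives
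\begin{align*}
|\cD[\eta,\eta F(w)]|&\le C\sum_k\norm{\nabla\eta}_{S_k}\big(2^k\norm{\eta\nabla w}_{S_k}+4^k\norm{\nabla\eta}_{S_k}\big)\\
&\le C\norm{w\nabla\eta}\big(\norm{\eta\nabla w}+\norm{w\nabla\eta}\big).
\end{align*}
Let $m\to\infty$ and use Young's inequality.
\end{proof}

A function $w\in W^{1,2}_\loc(U)$ belongs to the De Giorgi class $DG(U)$, with constant $C_1$, if
$$
\int_{B_\rho}|\nabla(w-k)^+|^2\le\frac{C_1}{(R-\rho)^2}\int_{B_R}|(w-k)^+|^2
$$
for all $k\in\mathbb R$ and all concentric balls $B_\rho\Subset B_R\Subset U$. We use the following theorems of De Giorgi and of DiBenedetto and Trudinger; see \cite{DT}. Let $B_R\subset U$. The constants depend only on $n$, $C_1$ and $p$.
\begin{enumerate}
\item[(D1)] If $w\in DG(U)$ and $p>0$, then $\sup_{B_{R/2}}w\le C\big(\fint_{B_R}(w^+)^p\big)^{1/p}$.
\item[(D2)] There is $p_0>0$ such that, if $v\ge0$ and $-v\in DG(U)$, then
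$$
\Big(\fint_{B_{3R/4}}v^{p_0}\Big)^{1/p_0}\le C\inf_{B_{3R/4}}v .
$$
\item[(D3)] There is $\alpha_0>0$ such that, if $\pm w\in DG(U)$, then $\osc_{B_\rho}w\le C(\rho/R)^{\alpha_0}\osc_{B_R}w$ for $\rho\le R$. If also $w\ge0$, then $\sup_{B_{R/2}}w\le C\inf_{B_{R/2}}w$.
\end{enumerate}

\begin{cor}\label{DGcor}
If $u$ is as in Lemma \ref{Cacc}, then $u^+\in DG(U)$. Solutions in $\Omega$ are locally H\"older continuous, and nonnegative ones satisfy Harnack's inequality.
\end{cor}

\begin{proof}
For $k\ge0$, apply Lemma \ref{Cacc} to $u-k$. For $k<0$, the function $(u^+-k)^+$ dominates $u^+$ and has the same gradient, so the case $k=0$ suffices. If $u$ is a solution and $U\Subset\Omega$, the lemma applies to $\pm u-k$ for every real $k$, and (D3) gives the second assertion.
\end{proof}

\section{Estimates at the boundary}\label{bdySec}
The argument of this section needs an estimate that is linear in the capacity, and (D2) with its small exponent does not give one. The next lemma supplies what is missing.

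\begin{lem}\label{keyLem}
Let $u$ be as in Lemma \ref{Cacc}, with $\sup u<1$. In $U$, set $v=1-u^+$ and $z=-\log v$. For $\eta\in C_0^\infty(U)$, let
$$
E_s=\int_Uv^s\eta^2|\nabla z|^2,\qquad J_s=\int_Uv^s|\nabla\eta|^2 .
$$
Let $0<\beta\le1$ and $M=\max\{1/\beta,\,32\pi\Gamma/\lambda\}$. Then, for $0\le s\le2\beta$,
\begin{equation}\label{key}
\int_{\{z<M\}}\eta^2|\nabla z|^2+(1-\beta)E_\beta\le C_\beta\,(E_s+J_s)^{1/2}J_{2\beta-s}^{1/2}.
\end{equation}
The constant does not depend on $\sup u$.
\end{lem}

\begin{proof}
We work in $\Omega\cap U$ and let constants depend on $\beta$. The function $z$ is bounded and nonnegative, and $\zeta z\in W_0^{1,2}(\Omega\cap U)$ for $\zeta\in C_0^\infty(U)$. Define
$$
p(t)=\begin{cases}1-e^{-t},&0\le t\le M,\\p(M)e^{-\beta(t-M)},&t>M.\end{cases}
$$
Then $p'+p=1$ on $(0,M)$, and $p'+p=(1-\beta)p$ on $(M,\infty)$. Moreover $I=\int_0^\infty p\le M+1/\beta\le2M$. Let
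$$
h(t)=(2I/M)^{1/2}\sin(\pi t/M)\quad\text{for }0\le t\le M,\qquad h(t)=0\quad\text{for }t>M.
$$
Thus $|h|\le2$, $|h'|\le2\pi/M$ and $\int_0^\infty h^2=I$. Finally let $F(t)=\int_0^t(p-h^2)$ for $t\ge0$, and $F(t)=0$ for $t<0$. Since $p$ and $h^2$ have the same integral, $F=-p/\beta$ on $[M,\infty)$. Hence $F$ satisfies the hypotheses of Lemma \ref{rules}(b), and
\begin{equation}\label{Fdecay}
p(t)+|F(t)|+|F'(t)|\le Ce^{-\beta t}\qquad(t\ge0).
\end{equation}

Test the equation with $\psi=\eta^2e^zp(z)$. On $\{\psi\ne0\}$ we have $u=1-e^{-z}$. By locality and Lemma \ref{rules},
$$
\cD[u,\psi]=\cD[z,\eta^2p(z)]=\cD[z,(\eta h(z))^2]-2\cD[\eta,\eta F(z)].
$$
Therefore
\begin{align}\label{tested}
\lambda\int(p'+p)(z)\,\eta^2|\nabla z|^2
&\le2\Lambda\int p(z)|\eta||\nabla z||\nabla\eta|+|\cD[z,(\eta h(z))^2]|+2|\cD[\eta,\eta F(z)]|\nonumber\\
&=:I_1+I_2+I_3 .
\end{align}
Put $N=\norm{\eta\nabla z}_{\{z<M\}}$. The left side of \eqref{tested} is at least
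$$
\lambda N^2+C^{-1}(1-\beta)\int_{\{z\ge M\}}v^\beta\eta^2|\nabla z|^2 .
$$

By \eqref{Fdecay} and the Cauchy--Schwarz inequality, $I_1\le CE_s^{1/2}J_{2\beta-s}^{1/2}$.

For $I_2$ we use \eqref{square} and the choice of $M$:
$$
I_2\le2\Gamma\cdot2N\Big(\frac{2\pi}MN+2\norm{\nabla\eta}_{\{z<M\}}\Big)\le\frac\lambda2N^2+C\norm{\nabla\eta}^2_{\{z<M\}}.
$$
The first term is absorbed by the left side of \eqref{tested}. The second is at most $Ce^{\beta M}J_\beta\le CJ_s^{1/2}J_{2\beta-s}^{1/2}$.

For $I_3$, let $\chi_j(t)=(1-|t-j|)^+$ and $A_j=\{|z-j|<1\}$ for $j\ge0$. Then $\eta F(z)=\sum_j\eta(F\chi_j)(z)$. This is a finite sum of functions in $W_0^{1,2}(\Omega\cap U)$, because $z$ is bounded and $F(0)=0$. By \eqref{local} and \eqref{Fdecay},
$$
I_3\le C\sum_je^{-\beta j}\norm{\nabla\eta}_{A_j}\big(\norm{\eta\nabla z}_{A_j}+\norm{\nabla\eta}_{A_j}\big).
$$
Write $e^{-\beta j}=e^{-(2\beta-s)j/2}e^{-sj/2}$ and note that $v\approx e^{-j}$ on $A_j$. The Cauchy--Schwarz inequality then gives $I_3\le CJ_{2\beta-s}^{1/2}(E_s+J_s)^{1/2}$. This proves \eqref{key}.
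\end{proof}

In the next two statements all balls are centered at $P\in\Rn$.

\begin{lem}[Boundary weak Harnack inequality]\label{WH}
Let $u\in W^{1,2}(\Omega\cap B_{4r})$ be a subsolution with $u\le1$, and with $u\le0$ on $\bdy\Omega\cap B_{4r}$. Let $v=1-u^+$ in $B_{4r}$, and let $m=\inf_{B_r}v$. Then
\begin{equation}\label{WHp}
\Big(\fint_{B_{2r}}v^q\Big)^{1/q}\le C_q\,m\qquad\text{for }0<q<\frac n{n-2},
\end{equation}
and
\begin{equation}\label{WHcap}
\gamma(P,r)\le Cm .
\end{equation}
\end{lem}

\begin{proof}
Replacing $u$ by $(1-\epsilon)u$ and letting $\epsilon\to0$ at the end, we may assume $\sup u<1$. Taking $s=\beta<1$ in \eqref{key} gives
\begin{equation}\label{power}
E_\beta\le C_\beta J_\beta\qquad(0<\beta<1).
\end{equation}
So $\int_{\Rn}|\nabla(\eta v^{\beta/2})|^2\le C_\beta J_\beta$. With $\chi=n/(n-2)$, Sobolev's inequality yields
$$
\Big(\fint_{B_\rho}v^{\beta\chi}\Big)^{1/\chi}\le\frac{C_\beta r^2}{(\rho'-\rho)^2}\fint_{B_{\rho'}}v^\beta\qquad(2r\le\rho<\rho'\le3r).
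$$
Choose $k\ge1$ with $q\chi^{-k}\le p_0$, and use this inequality for $\beta=q\chi^{-1},\dots,q\chi^{-k}$. All these exponents are less than $1$. We obtain
$$
\Big(\fint_{B_{2r}}v^q\Big)^{1/q}\le C_q\Big(\fint_{B_{3r}}v^{p_0}\Big)^{1/p_0}.
$$
Since $-v\in DG(B_{4r})$ by Corollary \ref{DGcor}, (D2) now gives \eqref{WHp}.

Next take $\eta\in C_0^\infty(B_{2r})$ with $\eta=1$ on $\overline{B_r}$, $0\le\eta\le1$ and $|\nabla\eta|\le C/r$. Let $s=1-1/n$. The exponents $s$, $1$ and $2-s$ are less than $\chi$, so \eqref{WHp} gives $J_t\le Cr^{n-2}m^t$ for these three values of $t$. By \eqref{key} with $\beta=1$, and by \eqref{power} with $\beta=s$,
$$
\int_{\{z<M\}}\eta^2|\nabla z|^2\le CJ_s^{1/2}J_{2-s}^{1/2}\le Cr^{n-2}m .
$$
Let $\vp=\eta(1-z/M)^+$. Then $\eta-\vp=\eta\min\{z/M,1\}\in W_0^{1,2}(\Omega)$. So $\vp$ is the limit in $W^{1,2}(\Rn)$ of functions $\eta-\psi_j$ with $\psi_j\in C_0^\infty(\Omega)$, and these functions equal $1$ on $\overline{B_r}\setminus\Omega$. Consequently
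$$
\capc(\overline{B_r}\setminus\Omega)\le\int_{\Rn}|\nabla\vp|^2\le2\int_{\{z<M\}}\eta^2|\nabla z|^2+2e^MJ_1\le Cr^{n-2}m .\qedhere
$$
\end{proof}

\begin{thm}[Decay at the boundary]\label{decay}
There are $C,\kappa>0$ with the following property. If $u\in W^{1,2}(\Omega\cap B_R)$ is a subsolution and $u\le0$ on $\bdy\Omega\cap B_R$, then for $0<\rho\le R$,
\begin{equation}\label{decayEq}
\sup_{B_\rho}u^+\le C\exp\Big(-\kappa\int_\rho^R\gamma(P,t)\frac{dt}t\Big)\sup_{B_R}u^+ .
\end{equation}
If $\Omega$ satisfies the CDC, $P\in\bdy\Omega$ and $2\rho\le R\le\diam\Omega$, then
\begin{equation}\label{HolderEq}
\sup_{B_\rho}u^+\le C\Big(\frac\rho R\Big)^{\kappa\gamma_0}\Big(\fint_{B_R}(u^+)^2\Big)^{1/2}.
\end{equation}
\end{thm}

\begin{proof}
Let $S(r)=\sup_{B_r}u^+$; we may assume that $S(R)$ is finite. If $4r\le R$ and $S(4r)>0$, apply \eqref{WHcap} to $u/S(4r)$. This gives
$$
S(r)\le\big(1-\gamma(P,r)/C\big)S(4r)\le e^{-\gamma(P,r)/C}S(4r).
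$$
Let $r_j=4^{-j}R$, and choose $k$ with $r_{k+1}<\rho\le r_k$. Iterating, we get
$$
S(\rho)\le\exp\Big(-C^{-1}\sum_{j=1}^k\gamma(P,r_j)\Big)S(R).
$$
On the other hand, $\int_\rho^R\gamma(P,t)\,dt/t\le C+C\sum_{j=1}^k\gamma(P,r_j)$. This proves \eqref{decayEq}. For \eqref{HolderEq}, use \eqref{decayEq} in $B_{R/2}$ and then (D1).
\end{proof}

We turn to the Dirichlet problem. Suppose $f$ is Lipschitz in $\Rn$ and $f\le k$ on $\bdy\Omega$. Then $w=(Hf-k)^+$ is at most $(f-k)^++|Hf-f|$, so $w\in W_0^{1,2}(\Omega)$. By locality, $0=\cB[Hf,w]=\cB[w,w]$, and hence $w=0$. This is the maximum principle
$$
\min_{\bdy\Omega}f\le Hf\le\max_{\bdy\Omega}f .
$$
Thus $Hf$ depends only on $f|_{\bdy\Omega}$, and $H$ extends by uniform convergence to $C(\bdy\Omega)$. By Lemma \ref{Cacc} the convergence also holds in $W^{1,2}_\loc(\Omega)$, so $Hf$ is again a solution. The Riesz representation theorem gives probability measures $\omega^X$ on $\bdy\Omega$ such that
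$$
Hf(X)=\int_{\bdy\Omega}f\,d\omega^X\qquad(X\in\Omega,\ f\in C(\bdy\Omega)).
$$
This is the \emph{elliptic measure} of $L$. We write $\omega^X(E)$ for $\omega^X(E\cap\bdy\Omega)$.

\begin{lem}[Uniqueness]\label{unique}
If $u\in W^{1,2}_\loc(\Omega)\cap C(\overline\Omega)$ is a solution and $f=u|_{\bdy\Omega}$, then $u=Hf$.
\end{lem}

\begin{proof}
Let $g$ be Lipschitz with $g>f$ on $\bdy\Omega$. Take $\psi_j\in C_0^\infty(\Omega)$ converging to $Hg-g$ in $W^{1,2}$. Then $w_j=(u-g-\psi_j)^+$ has compact support in $\Omega$. Since $u$ and $Hg$ are solutions,
$$
\lambda\norm{\nabla w_j}^2\le\cB[u-g-\psi_j,w_j]=\cB[Hg-g-\psi_j,w_j]\le C\norm{\nabla(Hg-g-\psi_j)}\,\norm{\nabla w_j}.
$$
So $w_j\to0$, which means $u\le Hg$. Let $g\to f$ uniformly on $\bdy\Omega$, and repeat the argument for $-u$.
\end{proof}

\begin{thm}[Modulus of continuity]\label{modulus}
Let $f\in C(\bdy\Omega)$, $P\in\bdy\Omega$, $X\in\Omega$ and $|X-P|\le R$. Then
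$$
|Hf(X)-f(P)|\le\osc_{\bdy\Omega\cap\overline{B_R(P)}}f+C\exp\Big(-\kappa\int_{|X-P|}^R\gamma(P,t)\frac{dt}t\Big)\osc_{\bdy\Omega}f .
$$
\end{thm}

\begin{proof}
We may assume that $f$ is Lipschitz in $\Rn$. Let $k$ be its maximum on $\bdy\Omega\cap\overline{B_R(P)}$. For $\zeta\in C_0^\infty(B_R(P))$,
$$
|\zeta|(Hf-k)^+\le|\zeta|(f-k)^++|\zeta||Hf-f|\in W_0^{1,2}(\Omega\cap B_R(P)).
$$
So \eqref{decayEq} applies to $Hf-k$, whose positive part is at most $\osc_{\bdy\Omega}f$. This gives the upper bound for $Hf(X)-f(P)$. The lower bound follows on replacing $f$ by $-f$.
\end{proof}

\section{Green's function and regular points}\label{GreenSec}
We use the approximation scheme of \cite{GW}. For $X\in\Omega$ and $0<\epsilon<\delta(X)$, let $g_\epsilon\in W_0^{1,2}(\Omega)$ be the solution of
\begin{equation}\label{geps}
\cB[w,g_\epsilon]=\fint_{B_\epsilon(X)}w\qquad\forall\,w\in W_0^{1,2}(\Omega).
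\end{equation}

\begin{thm}\label{Green}
We have $0\le g_\epsilon(Y)\le C\max\{\epsilon,|X-Y|\}^{2-n}$. As $\epsilon\to0$, the functions $g_\epsilon$ converge locally uniformly in $\Omega\setminus\{X\}$ to a function $G(X,\cdot)$. For $h\in L^\infty(\Omega)$, the solution $w\in W_0^{1,2}(\Omega)$ of $Lw=h$ is continuous in $\Omega$, and $w(X)=\int_\Omega G(X,Y)h(Y)\,dY$.
\end{thm}

\begin{proof}
Let $t\ge0$ and $g^t=\min\{g_\epsilon,t\}$. By locality $\cB[g^t,g_\epsilon-g^t]=0$, so \eqref{geps} gives $\lambda\norm{\nabla g^t}^2\le t$. The case $t=0$ shows that $g_\epsilon\ge0$. For $t>0$, Sobolev's inequality gives $|\{g_\epsilon>t\}|\le Ct^{-n/(n-2)}$. Hence
\begin{equation}\label{gL1}
\int_{B_r}g_\epsilon\le Cr^2\qquad\text{for every ball }B_r .
\end{equation}
Outside $\overline{B_\epsilon(X)}$, the function $g_\epsilon$ is a solution for $L^*$. If $|X-Y|\ge2\epsilon$, apply Corollary \ref{DGcor} and (D1), with $p=1$, in the ball of radius $|X-Y|/2$ about $Y$. Together with \eqref{gL1}, this gives $g_\epsilon(Y)\le C|X-Y|^{2-n}$.

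If $Lw=h$, then $\fint_{B_\epsilon(X)}w=\int hg_\epsilon$. So \eqref{gL1} shows that $|w|\le Cr^2\norm h_{L^\infty}$ whenever $h$ is supported in a ball of radius $r$. We use this twice. Applied to $L^*$, it gives $g_\epsilon\le C\epsilon^{2-n}$. Applied with a small ball $B_r\subset\Omega$ in place of $\Omega$, it shows that $w$ differs by $O(r^2)$ from a solution of the homogeneous equation in $B_r$. Therefore $w$ is continuous.

By (D3), the functions $g_\epsilon$ are locally equicontinuous in $\Omega\setminus\{X\}$. By dominated convergence, every subsequential limit satisfies the representation formula, so the limit is unique.
\end{proof}

The next two results bound elliptic measure from above by capacity.

\begin{prop}\label{upper}
For compact $K\subset\bdy\Omega$ and $X\in\Omega$,
$$
\omega^X(K)\le C\dist(X,K)^{2-n}\capc(K).
$$
\end{prop}

\begin{proof}
Let $d=\dist(X,K)$, and let $\vp\in C_0^\infty(\Rn)$ with $\vp\ge1$ on $K$. Multiply $\vp$ by a cutoff function which vanishes in $B_{d/2}(X)$ and equals $1$ outside $B_d(X)$. By the H\"older and Sobolev inequalities, this increases $\norm{\nabla\vp}_{\Rn}$ by at most a factor $C(n)$. So we may assume $\vp=0$ in $B_{d/2}(X)$.

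For small $\epsilon$, \eqref{geps} and Lemma \ref{rules}(a) give
\begin{align*}
\fint_{B_\epsilon(X)}H(\vp^2)&=\cB[H(\vp^2)-\vp^2,g_\epsilon]=-2\int\vp\,a\nabla\vp\cdot\nabla g_\epsilon-2\cD[\vp,\vp g_\epsilon]\\
&\le C\norm{\nabla\vp}\big(\norm{\vp\nabla g_\epsilon}+\norm{g_\epsilon\nabla\vp}\big).
\end{align*}
By Lemma \ref{Cacc} for $L^*$ and Theorem \ref{Green},
$$
\norm{\vp\nabla g_\epsilon}\le C\norm{g_\epsilon\nabla\vp}\le Cd^{2-n}\norm{\nabla\vp}.
$$
Letting $\epsilon\to0$, we get $\omega^X(K)\le H(\vp^2)(X)\le Cd^{2-n}\norm{\nabla\vp}^2$. Take the infimum over $\vp$.
\end{proof}

\begin{lem}\label{escape}
For $P\in\bdy\Omega$ and $0<\rho\le r$,
$$
\inf_{X\in\Omega\cap B_\rho(P)}\omega^X\big(\overline{B_r(P)}\big)\le C\big((r/\rho)^{n-2}\gamma(P,r)\big)^{1/2}.
$$
\end{lem}

\begin{proof}
Let $\vp\in C_0^\infty(\Rn)$ with $\vp\ge1$ on $\overline{B_r(P)}\setminus\Omega$. Let $w=H|\vp|$ in $\Omega$ and $w=|\vp|$ elsewhere. Then $w\in W^{1,2}(\Rn)$, and $\norm{\nabla w}_{\Rn}\le C\norm{\nabla\vp}_{\Rn}$ by \eqref{LM}. We have $w(X)\ge\omega^X(\overline{B_r(P)})$ in $\Omega$, and $w\ge1$ on $B_\rho(P)\setminus\Omega$. So the infimum in the statement is at most $\fint_{B_\rho(P)}w$. By Sobolev's inequality, this average is at most $C\rho^{1-n/2}\norm{\nabla\vp}_{\Rn}$.
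\end{proof}

\begin{defn}
A point $P\in\bdy\Omega$ is regular for $L$ if $Hf(X)\to f(P)$ as $X\to P$, for every $f\in C(\bdy\Omega)$.
\end{defn}

We can now prove the main theorem.

\begin{thm}[Wiener criterion]\label{Wiener}
Let $\Omega\subset\Rn$, $n\ge3$, be any bounded open set, and let $L$ be admissible. A point $P\in\bdy\Omega$ is regular for $L$ if and only if
\begin{equation}\label{WienerEq}
\int_0^1\gamma(P,r)\frac{dr}r=\infty .
\end{equation}
The Dirichlet problem has a solution in $W^{1,2}_\loc(\Omega)\cap C(\overline\Omega)$ for every $f\in C(\bdy\Omega)$ if and only if \eqref{WienerEq} holds at every boundary point. The solution is unique.
\end{thm}

\begin{proof}
If \eqref{WienerEq} holds, let $X\to P$ and then $R\to0$ in Theorem \ref{modulus}. This shows that $P$ is regular.

Suppose that \eqref{WienerEq} fails. With $r_j=2^{-j}$, we then have $\sum_j\gamma(P,r_j)<\infty$. Lemma \ref{escape} provides points $X_k\in\Omega\cap B_{r_{k+1}}(P)$ such that $\omega^{X_k}(\overline{B_{r_k}(P)})\to0$. Let
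$$
K_j=\{Y\in\bdy\Omega:r_{j+1}\le|Y-P|\le r_j\}.
$$
For $j<k$ we have $\dist(X_k,K_j)\ge r_{j+2}$, so $\omega^{X_k}(K_j)\le C\gamma(P,r_j)$ by Proposition \ref{upper}. Hence, for $J$ large,
$$
\limsup_{k\to\infty}\omega^{X_k}\big(\overline{B_{r_J}(P)}\big)\le C\sum_{j\ge J}\gamma(P,r_j)\le\frac12 .
$$
Take a continuous $f$ supported in $B_{r_J}(P)$, with $0\le f\le1=f(P)$. Then $\limsup_k Hf(X_k)\le1/2$, so $P$ is not regular. The remaining assertions follow from Lemma \ref{unique}.
\end{proof}

\begin{thm}[H\"older continuity]\label{Holder}
Let $L$ be admissible in a bounded open set $\Omega$. Then $\Omega$ satisfies the CDC if and only if there are $C_2,\alpha>0$ such that
\begin{equation}\label{decayMeasure}
\omega^X\big(\bdy\Omega\setminus B_r(P)\big)\le C_2\Big(\frac{|X-P|}r\Big)^\alpha
\end{equation}
for all $X\in\Omega$, $P\in\bdy\Omega$ and $0<r<\diam\Omega$. In that case one may take $\alpha=\kappa\gamma_0$, and $H$ is bounded from $C^{0,\beta}(\bdy\Omega)$ to $C^{0,\beta}(\overline\Omega)$ for $0<\beta<\min\{\alpha,\alpha_0\}$.
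\end{thm}

\begin{proof}
Assume the CDC. We may suppose $|X-P|\le r/2$. Choose a continuous $f$ with $0\le f\le1$, which vanishes on $\overline{B_{r/2}(P)}$ and equals $1$ outside $B_r(P)$. Theorem \ref{modulus} with $R=r/2$ gives \eqref{decayMeasure}.

Conversely, assume \eqref{decayMeasure}, and fix $\tau\in(0,1)$ with $C_2\tau^\alpha\le1/2$. Then $\omega^X(\overline{B_r(P)})\ge1/2$ for all $X\in\Omega\cap B_{\tau r}(P)$. Lemma \ref{escape} gives $\gamma(P,r)\ge\tau^{n-2}/C$.

For the last assertion, let $f$ have $C^{0,\beta}$ norm at most $1$, and let constants depend on $\beta$, $\alpha$ and $C_2$. Integrating \eqref{decayMeasure} gives
$$
|Hf(X)-f(P)|\le\int_{\bdy\Omega}|Y-P|^\beta\,d\omega^X(Y)\le C|X-P|^\beta .
$$
Given $X,X'\in\Omega$, let $P$ be a boundary point nearest to $X$. If $|X-X'|\ge\delta(X)/2$, compare both $Hf(X)$ and $Hf(X')$ with $f(P)$. Otherwise apply (D3) in $B_{\delta(X)}(X)$, where the oscillation of $Hf$ is at most $C\delta(X)^\beta$. In both cases $|Hf(X)-Hf(X')|\le C|X-X'|^\beta$.
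\end{proof}

Proposition \ref{classProp} now gives the following result for the operators of \cite{LP}.

\begin{cor}\label{BMOcor}
Let $L=-\divg(a+b)\nabla$, where $a$ satisfies \eqref{ellip} and $b\in BMO(\Omega)$ is anti-symmetric.
\begin{enumerate}
\item If $\Omega$ satisfies the CDC, then the continuous Dirichlet problem is uniquely solvable, and \eqref{HolderEq} and \eqref{decayMeasure} hold. The constants depend only on $n$, $\lambda$, $\Lambda$, $\norm b_{BMO(\Omega)}$ and $\gamma_0$.
\item If $\Omega$ is a uniform domain or satisfies Hardy's inequality, then $L$ has the same regular points as the Laplacian.
\end{enumerate}
\end{cor}

By Theorem \ref{Holder}, the CDC in (1) cannot be weakened: without it, \eqref{decayMeasure} fails for every admissible operator.

\section{The square function identity}\label{sqSec}
The following identity was proved in \cite{LP} for NTA domains and $b\in BMO(\Omega)$, by approximating the domain and the coefficients.

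\begin{thm}
Let $\Omega$ be any bounded domain, and let $L$ be admissible. Let $X\in\Omega$, $f\in L^2(\bdy\Omega,d\omega^X)$ and $u(Y)=\int f\,d\omega^Y$. Then
\begin{equation}\label{identity}
2\int_\Omega a\nabla u\cdot\nabla u\;G(X,Y)\,dY=\int_{\bdy\Omega}f^2\,d\omega^X-u(X)^2 .
\end{equation}
\end{thm}

\begin{proof}
First let $f\in C_0^\infty(\Rn)$. Then $u=Hf$ is bounded, and $H(f^2)-u^2\in W_0^{1,2}(\Omega)$. By Lemma \ref{rules}(a),
$$
\cB[u^2,g_\epsilon]=2\cB[u,ug_\epsilon]-2\int g_\epsilon\,a\nabla u\cdot\nabla u=-2\int g_\epsilon\,a\nabla u\cdot\nabla u .
$$
So \eqref{geps} gives
$$
\fint_{B_\epsilon(X)}\big(H(f^2)-u^2\big)=2\int g_\epsilon\,a\nabla u\cdot\nabla u .
$$
By Lemma \ref{Cacc} and (D3), $\int_{B_r(X)}|\nabla u|^2=O(r^{n-2+2\alpha_0})$ as $r\to0$. Hence $|\nabla u(Y)|^2|X-Y|^{2-n}$ is integrable in $\Omega$. Theorem \ref{Green} and dominated convergence give \eqref{identity}.

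For general $f$, take $f_j\in C_0^\infty(\Rn)$ converging to $f$ in $L^2(d\omega^X)$. By Harnack's inequality and Lemma \ref{Cacc}, $Hf_j\to u$ locally uniformly and in $W^{1,2}_\loc(\Omega)$. Applying \eqref{identity} to $f_j-f_k$ shows that $\nabla Hf_j$ is a Cauchy sequence in $L^2(G(X,Y)\,dY)$. Its limit is $\nabla u$, so \eqref{identity} passes to the limit.
\end{proof}

\section{Counterexamples}\label{exSec}
We finally show that $b\in BMO(\Omega)$ is not a substitute for \eqref{FB} in Theorem \ref{Wiener}.

\begin{thm}\label{examples}
For $n\ge3$ and every $\epsilon>0$, there are bounded domains $\Omega_1,\Omega_2\subset\Rn$ and anti-symmetric matrices $b_i\in C^\infty(\Omega_i)$ with $\norm{b_i}_{BMO(\Omega_i)}\le\epsilon$, such that the operators $L_i=-\divg(I+b_i)\nabla$ have the following properties.
\begin{enumerate}
\item Every point of $\bdy\Omega_1$ satisfies \eqref{WienerEq}, but for some Lipschitz data the Dirichlet problem for $L_1$ has no solution in $C(\overline{\Omega_1})$.
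\item Some point of $\bdy\Omega_2$ does not satisfy \eqref{WienerEq}, but for all continuous data the Dirichlet problem for $L_2$ has a solution in $C(\overline{\Omega_2})$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose $\delta|\nabla b|\le\epsilon'$ in $\Omega$, and let $Q\subset\Omega$ be a cube with center $X_0$ and side $\ell$. Integration along segments gives
$$
|b(X)-b(X_0)|\le C\epsilon'\log\big(\ell/\dist(X,\bdy Q)\big)\qquad(X\in Q).
$$
Hence $\norm b_{BMO(\Omega)}\le C(n)\epsilon'$. We fix $\epsilon'=\epsilon/C(n)$. In both examples we make $\delta$ small by removing many tiny balls. The coefficients are smooth, so weak solutions are classical.

\underline{Proof of (1).} Let $Q=(-1,1)^{n-1}\times(0,1)$ and $N=8n\pi^2$. Let $b=b_1$ have entries $b_{1n}=-b_{n1}=N/x_n$, and all other entries zero. Then
$$
L_1=-\Delta-Nx_n^{-2}\,\partial_1 .
$$
For $k\ge1$ put $t=2^{-k}$, $R_k=(-1,1)^{n-1}\times(t,2t)$ and $X_k=(0,\dots,0,3t/2)$. In $R_k$ define
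$$
s_k=\frac{1+x_1}2\,\Phi,\qquad\Phi=\sin\frac{\pi(x_n-t)}t\prod_{j=2}^{n-1}\cos\frac{\pi x_j}2 .
$$
We have $-\Delta\Phi=\mu\Phi$ with $0<\mu\le n\pi^2/t^2$. Thus $L_1s_k\le(\mu-N/(8t^2))\Phi\le0$. Also $0\le s_k\le1$ and $s_k(X_k)=1/2$, and $s_k$ vanishes on every face of $R_k$ except $\{x_1=1\}$.

Choose a finite set $\mathcal Z_k\subset R_k\setminus\{X_k\}$ so dense that $\dist(X,\mathcal Z_k)|\nabla b(X)|\le\epsilon'$ on $\overline{R_k}$. The function $L_1|X-Z|^{-1/2}$ is bounded below in $R_k\setminus\{Z\}$, because
$$
-\Delta|X-Z|^{-1/2}=\tfrac12\big(n-\tfrac52\big)|X-Z|^{-5/2},
$$
while the drift term is $O(|X-Z|^{-3/2})$. Moreover $L_1(1-x_1)\ge N$. So for large $M_k$,
$$
h_k=\sum_{Z\in\mathcal Z_k}|X-Z|^{-1/2}+M_k(1-x_1)
$$
is a positive supersolution in $R_k\setminus\mathcal Z_k$. Let $\tau_k=1/(4h_k(X_k))$. About the points of $\mathcal Z_k$ choose disjoint closed balls contained in $R_k\setminus\{X_k\}$, so small that $\tau_kh_k\ge1$ on them.

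Let $\Omega_1$ be $Q$ with all these balls removed, for all $k$. It is a domain, and $\delta|\nabla b|\le\epsilon'$ in it. Every boundary point has an exterior tangent ball, so \eqref{WienerEq} holds.

Suppose $u\in C(\overline{\Omega_1})$ solves $L_1u=0$ with boundary values $x_1^+$. By the maximum principle $u\ge0$. Then $u+\tau_kh_k\ge s_k$ on the boundary of $\Omega_1\cap R_k$, and hence also inside. This gives $u(X_k)\ge1/4$ for all $k$. But $X_k\to0$ and $u(0)=0$, a contradiction.

\underline{Proof of (2).} Write $X=(x_1,x')$, and let
$$
K=\{0\}\cup\{x_1>0,\ |x'|\le e^{-1/x_1}\},\qquad\Omega_0=B_1(0)\setminus K .
$$
The set $K$ is Lebesgue's spine, and it is classical that the Wiener integral of $\Omega_0$ converges at $0$. The field $c=(n-1)X/|X|^n$ is divergence-free on the complement of the ray $\{x'=0,\ x_1\ge0\}$. This complement is star-shaped and contains $\overline{\Omega_0}\setminus\{0\}$. By the Poincar\'e lemma, there is a smooth anti-symmetric matrix $b=b_2$ on it with $c_j=-\sum_i\partial_ib_{ij}$.

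Choose $\mathcal Z\subset\Omega_0$, with finitely many points in each dyadic shell about $0$, such that $\dist(X,\mathcal Z)|\nabla b(X)|\le\epsilon'$ in $\Omega_0$. About the points $Z\in\mathcal Z$ choose disjoint closed balls in $\Omega_0$, with radii $\rho_Z\le|Z|/2$ satisfying $\sum_Z(\rho_Z/|Z|)^{n-2}<\infty$. Let $\Omega_2$ be $\Omega_0$ with these balls removed. Then $\delta|\nabla b|\le\epsilon'$ in $\Omega_2$. Capacity is subadditive, so the balls increase the Wiener integral at $0$ by at most
$$
C\sum_Z\rho_Z^{n-2}\int_{|Z|/2}^\infty r^{1-n}\,dr<\infty .
$$
Thus \eqref{WienerEq} fails at $0$.

On the other hand, $L_2=-\Delta+c\cdot\nabla$ satisfies
$$
L_2|X|=(n-1)\big(|X|^{1-n}-|X|^{-1}\big)\ge0\qquad\text{in }\Omega_2 .
$$
So $|X|$ is a barrier at $0$. Every other boundary point has an exterior tangent ball and a neighborhood in which $c$ is bounded, so it has the usual local barrier. Perron's method \cite[Section 6.3]{GT} uses only the maximum principle, interior estimates and solvability in small balls. It therefore produces a solution in $C(\overline{\Omega_2})$ for all continuous data.
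\end{proof}

\end{document}
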